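\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\let\ms\mathscr
\let\mf\mathfrak
\let\mc\mathcal
\let\wt\widetilde
\let\wh\widehat
\let\lbb\llbracket
\let\rbb\rrbracket
\DeclareMathOperator{\MaxSpec}{MaxSpec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\univ}{\mathrm{univ}}
\def\mat#1#2#3#4{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title{Ordinary deformation rings and matrices of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wt{R}$ be the ordinary framed deformation ring, in Hodge--Tate weights 0 and 1, of the trivial two dimensional
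mod $p$ representation of a local Galois group, with an eigenvalue of Frobenius adjoined.  Snowden determined the
functor that $\wt{R}$ represents and proved that its components are normal and Cohen--Macaulay but not Gorenstein.  We
give a short proof of both results by computing the ring.  Each component is defined by the $2 \times 2$ minors of a
matrix with two rows, and has an explicit basis over a power series ring.  The argument applies to every prime,
including $p=2$, and yields equations for the crystalline component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F/\Q_p$ of degree $d$ containing the $p$th roots of unity.  Let $R^{\univ}$ be the framed
deformation ring, with cyclotomic determinant, of the trivial two dimensional mod $p$ representation of $G_F$.  A
characteristic zero point of this ring is \emph{ordinary} if its restriction to inertia is an extension of the trivial
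character by the cyclotomic character $\chi$.  Frobenius acts on the unramified quotient of such a representation by a
scalar $\alpha$.  Adjoining $\alpha$ to $R^{\univ}$ and taking the Zariski closure of the ordinary points produces a
ring $\wt{R}$.

Kisin \cite[\S 2.4]{Kisin} studied the ordinary locus through a projective resolution, which gives good control of the
generic fiber.  Snowden \cite{Snowden} went on to describe $\wt{R}$ integrally.  He proved that it is defined by four
families of matrix identities, and that its components are normal, Cohen--Macaulay and not Gorenstein.  His proof takes
place on the special fiber, which he relates to three moduli spaces of nilpotent matrices.  These are analyzed by
means of vector bundles on $\P^1$, Weyman's method for computing syzygies and Grothendieck duality.  A fiberwise
flatness criterion, together with Kisin's results on the generic fiber, then carries the conclusions back to $\wt{R}$.

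Here we prove the same two theorems (Theorems~\ref{thm1} and~\ref{thm2}) by solving the identities integrally.  No
resolution, sheaf cohomology or comparison of fibers is needed, and no result of \cite{Kisin} or \cite{Snowden} is used.

\subsection{Outline of the argument}

Let $\psi$ be the unramified character taking Frobenius to $\alpha$, and write a deformation as $\rho=\psi \cdot (1+C)$.
\begin{enumerate}
\item Snowden's identities amount to saying that $C$ has trace $\chi\psi^{-2}-1$ and that the matrices $C(g)$, placed
side by side, have rank at most one.  Under these conditions the multiplicativity of $\rho$ becomes \emph{linear}: it
says that $C$ is a cocycle for the character $\chi\psi^{-2}$.
\item Such a cocycle has $d+2$ coordinates $m_1, \ldots, m_{d+2}$, subject only to $(\alpha^2-1)m_{d+2}=0$.  The
components are therefore $\alpha=1$, $\alpha=-1$ and $m_{d+2}=0$.
\item Each component parameterizes a row of $2 \times 2$ matrices with given traces and total rank at most one.  We
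write down a basis for this ring over a power series ring, and read off its properties.
\end{enumerate}
We quote only general facts: the one-relator presentation of the maximal pro-$p$ quotient of $G_F$, Tate's local
duality and Euler characteristic formula, the Bloch--Kato duality for $H^1_f$, and textbook commutative algebra.

\subsection{Relation to earlier work}

The ring $\wt{R}$ and the identities defining it are due to Snowden.  So is the device for intersecting three primes in
the proof of Theorem~\ref{thm1}, which he uses on the special fiber \cite[\S 3.5]{Snowden}.  Computing deformation rings
from a presentation of a pro-$p$ group is a standard technique; see \cite{Bockle}.  Sander \cite{Sander} applied it to
crystalline deformations of weights $(0,p-1)$ over $\Q_p$, where the group is free.  For Galois groups of $\ell$-adic
fields with $\ell \ne p$, Shotton \cite{Shotton} described the analogous rings by $2 \times 2$ minors.

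The Cohen--Macaulay property of determinantal rings goes back to Eagon and Northcott \cite{EN}; we prove directly the
case we need.  The basis used for this is the classical one for the ring attached to a binary form, due to
Birch--Merriman and Nakagawa (see \cite{Wood}).  The first order calculation in \S \ref{ss:crys} is familiar from the
work of Greenberg and Stevens \cite{GS}.  What we add is the linearization in steps (1) and (2), which makes all the
components instances of one determinantal ring.

\subsection{Plan of paper}

Cocycles are treated in \S \ref{s:prelim} and matrices in \S \ref{s:mat}; these sections are independent of each
other.  They are combined in \S \ref{s:local}, where the main theorems are stated and proved.

\section{Preliminary results}
\label{s:prelim}

\subsection{Notation}

The prime $p$ is arbitrary.  Let $\mc{O}$ be the ring of integers in a finite extension of $\Q_p$, with residue field
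$k$.  Write $I_F \subset G_F$ for the inertia group and fix a Frobenius element $\phi \in G_F$.  Our assumption on $F$
says that $\chi \equiv 1 \pmod{p}$, which is necessary for the trivial representation to have cyclotomic determinant.  Put
\begin{displaymath}
\Lambda=\mc{O} \lbb \alpha-1 \rbb, \qquad \delta=\alpha^2-1, \qquad \theta=\chi \psi^{-2},
\end{displaymath}
where $\psi:G_F \to \Lambda^{\times}$ is the unramified character with $\psi(\phi)=\alpha$.  Both $\psi$ and $\theta$
take values in the pro-$p$ group $1+\mf{m}_{\Lambda}$.  We keep the same letters for the images of these objects in any
$\Lambda$-algebra.

\subsection{Coordinates on cocycles}

By a \emph{coefficient module} we mean either a finitely generated $\Lambda$-module, or $M_0[1/p]$ for a
$\Lambda$-module $M_0$ which is finite free over $\mc{O}$.  For such a module $M$, with its natural topology, let $Z(M)$
be the module of continuous maps $z:G_F \to M$ with
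\begin{displaymath}
z(gh)=z(g)+\theta(g) z(h).
\end{displaymath}

\begin{proposition}
\label{cocycle}
There are finite $\Lambda$-linear combinations $\ell_1, \ldots, \ell_{d+2}$ of the evaluation maps $z \mapsto z(g)$
which, for every coefficient module $M$, define an isomorphism
\begin{displaymath}
Z(M) \longrightarrow \{ (v_1, \ldots, v_{d+2}) \in M^{d+2} \mid \delta v_{d+2}=0 \}.
\end{displaymath}
\end{proposition}

\begin{proof}
As $G_F$ is compact, $Z(M_0[1/p])=Z(M_0)[1/p]$, so we may take $M$ finitely generated.  A map $z$ is a cocycle exactly
when $(z, \theta)$ is a homomorphism to the pro-$p$ group $M \rtimes (1+\mf{m}_{\Lambda})$.  Since $F$ contains the
$p$th roots of unity, the maximal pro-$p$ quotient of $G_F$ has a presentation with $d+2$ generators $g_i$ and one
relation $w$ \cite[Ch.~II, \S 5.6]{Serre}.  On the free pro-$p$ group, the values $z(g_i)$ of a cocycle can be
prescribed arbitrarily, and $z(w)=\sum c_i z(g_i)$.  Here $c=(c_i)$ is the value at $w$ of the $\Lambda^{d+2}$-valued
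cocycle taking the $g_i$ to the standard basis.  Thus evaluation at the $g_i$ identifies $Z(M)$ with the kernel of
$c:M^{d+2} \to M$.

We find the ideal $J=(c_1, \ldots, c_{d+2})$ by counting.  Let $M$ have finite cardinality.  By the above,
\begin{displaymath}
\# Z(M)=(\# M)^{d+1} \cdot \#(M/JM).
\end{displaymath}
Put $H^i=H^i(G_F, M(\theta))$.  The Euler characteristic formula gives $\# H^1=(\# M)^d \cdot \# H^0 \cdot \# H^2$, and
local duality identifies $H^2$ with the coinvariants of $M(\theta \chi^{-1})$, that is, with $M/\delta M$
\cite[Ch.~II, \S\S 5.7, 5.2]{Serre}.  There are $\# M/\# H^0$ coboundaries, so
\begin{displaymath}
\# Z(M)=(\# M)^{d+1} \cdot \#(M/\delta M).
\end{displaymath}
Hence $J$ and $\delta$ annihilate the same finite modules.  Every ideal of $\Lambda$ is an intersection of ideals of
finite index, so $J=(\delta)$.  Therefore $c=\delta u$, where some entry of the vector $u$ is a unit.  Choose
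$(u_{ij}) \in \GL_{d+2}(\Lambda)$ with last row $u$, and put $\ell_i(z)=\sum_j u_{ij} z(g_j)$.
\end{proof}

The coboundary $\theta-1$ lies in $Z(\mf{m}_{\Lambda})$.  We denote its coordinates by
\begin{equation}
\label{eq:t}
t_i=\ell_i(\theta-1) \in \mf{m}_{\Lambda}.
\end{equation}
Since $\delta t_{d+2}=0$ and $\Lambda$ is a domain, $t_{d+2}=0$.

\subsection{A criterion for being crystalline}
\label{ss:crys}

Let $E'$ be a finite extension of $\mc{O}[1/p]$, made into a $\Lambda$-algebra by sending $\alpha$ to an element $a$
with $|a-1|<1$.

\begin{proposition}
\label{crys}
For $b \in Z(E')$, the representation $\mat{\theta}{b}{0}{1}$ is crystalline if and only if $\ell_{d+2}(b)=0$.
\end{proposition}

\begin{proof}
The representation is crystalline exactly when the class $[b]$ lies in $H^1_f(G_F, E'(\theta))$.  This subspace is the
annihilator, under the cup product, of $H^1_f(G_F, E'(\psi^2))$, and since $\psi$ is unramified the latter is the space
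of unramified classes \cite[Prop.~3.8, Cor.~3.8.4]{BK}.

If $a^2 \ne 1$ there are no non-zero unramified classes, so the representation is crystalline.  In this case $\delta$
is invertible in $E'$, so $\ell_{d+2}(b)=0$ as well.

If $a^2=1$ the unramified classes are spanned by the unramified homomorphism $\nu:G_F \to \Z_p$ with $\nu(\phi)=1$.  Let
$\alpha$ act on $M=E'[\epsilon]/(\epsilon^2)$ by $a(1+\epsilon)$.  Then $\theta$ acts by $\chi \cdot (1-2\epsilon \nu)$,
so the obstruction to lifting $b$ to $Z(M)$ is $-2\nu \cup [b]$.  Thus the representation is crystalline if and only if
$b$ lifts.  By Proposition~\ref{cocycle}, $b$ lifts if and only if $\ell_{d+2}(b)$ lifts to an element of $M$ killed by
$\delta=2\epsilon$, which means that $\ell_{d+2}(b)=0$.
\end{proof}

\section{Moduli of aligned matrices}
\label{s:mat}

\subsection{Aligned matrices}

Call a set of $2 \times 2$ matrices over a ring \emph{aligned} if any two columns, taken from the same or different
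members, have determinant zero.  A set is aligned if and only if its linear span is.  Over a field, the condition says
that the images of all members lie in one line.

The adjugate of a matrix $m$ is $\tr(m)-m$.  The entries of $(\tr(m)-m)m'$ are therefore, up to sign, the four
determinants formed from a column of $m$ and a column of $m'$.  So a set is aligned if and only if
\begin{equation}
\label{eq:aligned}
mm'=\tr(m) m'
\end{equation}
for all members $m$ and $m'$.  For $m=m'$, this equation says that $\det(m)=0$.

\subsection{The ring $S_r(B)$}

Let $B$ be a complete regular local ring, let $r \ge 1$ and let $t_1, \ldots, t_r \in \mf{m}_B$.  Take the power series
ring over $B$ in the entries of $r$ generic $2 \times 2$ matrices $m_1, \ldots, m_r$.  Define $S_r(B)$ to be its quotient
by the conditions that the $m_i$ are aligned and $\tr(m_i)=t_i$.

Recall that the \emph{type} of a Cohen--Macaulay local ring is the dimension of the socle of its quotient by any system
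of parameters.  The ring is Gorenstein precisely when its type is 1 \cite[Lem.~1.2.19, Thm.~3.2.10]{BH}.

\begin{theorem}
\label{matrix}
The ring $S_r(B)$ is a normal Cohen--Macaulay domain, flat over $B$, of dimension $\dim(B)+r+1$ and type $2r-1$.
\end{theorem}

Let $T$ be defined in the same way with polynomials in place of power series.  Put $n=2r$ and write
\begin{displaymath}
(m_1 \mid \cdots \mid m_r)=\begin{pmatrix} x_1 & \cdots & x_n \\ y_1 & \cdots & y_n \end{pmatrix}, \qquad
f_j=x_j+y_{j+1} \quad (0 \le j \le n),
\end{displaymath}
with $x_0=y_{n+1}=0$.  We can use $f_0, \ldots, f_n, x_1, \ldots, x_{n-1}$ as variables, and the trace conditions then
read $f_{2i-1}=t_i$.  So $T$ is generated by $x_1, \ldots, x_{n-1}$ over the polynomial ring $P=B[f_0, f_2, \ldots, f_n]$
in $r+1$ variables.  Let $\mf{n}$ be the maximal ideal of $P$ generated by $\mf{m}_B$ and these variables.  It contains
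every $f_j$.

\begin{lemma}
\label{basis}
The elements $1, x_1, \ldots, x_{n-1}$ form a $P$-basis of $T$, and all products $x_i x_j$ lie in $\mf{n} T$.
\end{lemma}

\begin{proof}
For $1 \le i \le j \le n-1$, the relation $x_i y_{j+1}=x_{j+1} y_i$ can be written
\begin{displaymath}
x_i x_j=x_{i-1} x_{j+1}+f_j x_i-f_{i-1} x_{j+1}.
\end{displaymath}
Apply this repeatedly, moving the indices apart until one reaches $x_0=0$ or $x_n=f_n$.  This expresses $x_i x_j$ as a
combination of $1, x_1, \ldots, x_{n-1}$ with coefficients in $\mf{n}$.  In particular, these elements span $T$.

For independence, let $K$ be the fraction field of $P$, and define $h_j \in K[s]$ by $h_0=0$ and $h_{j+1}=s h_j+f_j$.
Then $h_{j+1}$ has degree $j$, with leading coefficient $f_0$.  Substitute $x_j=-s h_j$ and $y_j=h_j$.  The two rows
become proportional, and $x_j+y_{j+1}=f_j$ holds modulo $h_{n+1}$ for $0 \le j \le n$.  We thus obtain a $P$-algebra map
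$T \to K[s]/(h_{n+1})$.  It takes $1, x_1, \ldots, x_{n-1}$ to polynomials of degrees $0, 1, \ldots, n-1$, which are
linearly independent modulo a polynomial of degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix}]
By the lemma, $T/\mf{n} T$ is a local ring whose maximal ideal has square zero and dimension $n-1$.  Hence $S_r(B)$ is
the $\mf{n}$-adic completion of $T$, and is finite free over the regular local ring
$\wh{P}=B \lbb f_0, f_2, \ldots, f_n \rbb$.  It is therefore $B$-flat and Cohen--Macaulay of the stated dimension.  Its
quotient by a regular system of parameters of $\wh{P}$ is $T/\mf{n} T$, so its type is $n-1$.

Now invert $f_0=y_1$ in $T$ and put $s=-x_1/y_1$.  Alignment becomes $x_j=-s y_j$, and the trace conditions become
$y_{2i}=t_i+s y_{2i-1}$.  Thus
\begin{displaymath}
T[1/f_0]=B[s, y_1^{\pm 1}, y_3, \ldots, y_{n-1}]
\end{displaymath}
is a normal domain.  Rotating the matrix through a half turn shows that $T[1/f_n]$ is one too.  Since $T$ is free over
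$P=P[1/f_0] \cap P[1/f_n]$, we have $T=T[1/f_0] \cap T[1/f_n]$, and so $T$ is a normal domain.  Finally, $T$ is
excellent, being of finite type over $B$, and the completion of an excellent normal local ring is a normal domain
\cite[7.8.3]{EGA}.
\end{proof}

\section{Local deformation rings}
\label{s:local}

\subsection{Set-up}

Let $\ms{C}_{\mc{O}}$ be the category of artinian local $\mc{O}$-algebras with residue field $k$.  For $A$ in
$\ms{C}_{\mc{O}}$, consider pairs $(\rho, \alpha)$, where $\rho:G_F \to 1+M_2(\mf{m}_A)$ is a continuous homomorphism of
determinant $\chi$ and $\alpha \in A$ satisfies $\det(\rho(\phi)-\alpha)=0$.  These pairs are pro-represented by the
quotient $\wt{R}^{\univ}$ of $R^{\univ}[\alpha]$ by the characteristic polynomial of $\phi$.  Necessarily
$\alpha \in 1+\mf{m}_A$, so $\wt{R}^{\univ}$ is a $\Lambda$-algebra.  To a pair we attach the function
\begin{displaymath}
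C=\psi^{-1} \rho-1.
\end{displaymath}

Let $\wt{X} \subset \MaxSpec(\wt{R}^{\univ}[1/p])$ be the set of points at which $\rho$ is ordinary and $\phi$ acts on
its unramified quotient by $\alpha$.  Equivalently, in some basis over the residue field $E'$ of the point,
\begin{equation}
\label{eq:ord}
C=\mat{\theta-1}{b}{0}{0} \qquad \text{with } b \in Z(E').
\end{equation}
Let $\wt{X}_1$, $\wt{X}_2$ and $\wt{X}_3$ be the subsets where, respectively, $\alpha=1$, $\alpha=-1$ and $\rho$ is
crystalline.  As $\wt{R}^{\univ}[1/p]$ is a Jacobson ring, a reduced $\mc{O}$-flat quotient of $\wt{R}^{\univ}$ is
determined by the closed points of its generic fiber.  We write $\wt{R}$ and $\wt{R}_{\ast}$ for the quotients
corresponding to $\wt{X}$ and $\wt{X}_{\ast}$.  These are the rings of \cite[\S 4.5]{Snowden}; their existence will come
out of the proofs below.

\subsection{The ring $\wt{R}^{\dag}$}

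Following \cite[\S 4.6]{Snowden}, let $\wt{R}^{\dag}$ be the quotient of $\wt{R}^{\univ}$ by the identities
\begin{equation}
\label{eq:dag}
\begin{aligned}
\tr \rho(g) &= \chi(g)+1, \\
(\rho(g)-1)(\rho(h)-1) &= (\chi(g)-1)(\rho(h)-1), \\
(\rho(g)-1)(\rho(\phi)-\alpha) &= (\chi(g)-1)(\rho(\phi)-\alpha), \\
(\rho(\phi)-\alpha)(\rho(g)-1) &= (\chi(\phi) \alpha^{-1}-\alpha)(\rho(g)-1),
\end{aligned}
\end{equation}
for $g, h \in I_F$.  (Snowden assumes $\chi(\phi)=1$, which we will not need.)  In terms of $C$, the first identity says
that $\tr C=\theta-1$ on $I_F$.  The other three say that $C(g)C(h)=(\theta(g)-1)C(h)$ for all
$g, h \in I_F \cup \{\phi\}$ not both equal to $\phi$.

\subsection{The main theorems}

The next two statements are Theorems~4.7.1 and~4.7.2 of \cite{Snowden}, the second in a more precise form.  The rings
$S_r$ are formed with the traces $t_i$ of \eqref{eq:t}.

\begin{theorem}
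\label{thm1}
The quotients $\wt{R}^{\dag}$ and $\wt{R}$ of $\wt{R}^{\univ}$ coincide.
\end{theorem}

\begin{theorem}
\label{thm2}
There are isomorphisms
\begin{displaymath}
\wt{R}_1 \cong S_{d+2}(\Lambda/(\alpha-1)), \qquad
\wt{R}_2 \cong S_{d+2}(\Lambda/(\alpha+1)) \quad (p=2), \qquad
\wt{R}_3 \cong S_{d+1}(\Lambda).
\end{displaymath}
These rings are normal Cohen--Macaulay domains of dimension $d+4$.  Their types are $2d+3$, $2d+3$ and $2d+1$, so none
of them is Gorenstein.
\end{theorem}

No case is lost by requiring $p=2$ for $\wt{R}_2$.  Although \cite{Snowden} lists three components, for odd $p$ the
element $\alpha+1$ is a unit, so that $\wt{X}_2$ is empty and $\wt{R}_2=0$.

The proofs rest on three lemmas.  The first is the linearization described in the introduction.

\begin{lemma}
\label{linear}
Let $A \in \ms{C}_{\mc{O}}$ and $\alpha \in 1+\mf{m}_A$.  The map $\rho \mapsto C$ is a bijection from the $A$-points
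$(\rho, \alpha)$ of $\wt{R}^{\dag}$ to the cocycles $C \in Z(M_2(\mf{m}_A))$ such that
\begin{equation}
\label{eq:C}
C(G_F) \text{ is aligned} \qquad \text{and} \qquad \tr C=\theta-1.
\end{equation}
\end{lemma}

\begin{proof}
If a function $C$ satisfies \eqref{eq:C}, then \eqref{eq:aligned} gives
\begin{displaymath}
(1+C(g))(1+C(h))=1+C(g)+\theta(g) C(h).
\end{displaymath}
For such a function, $\rho=\psi \cdot (1+C)$ is thus a homomorphism if and only if $C$ is a cocycle.  Moreover, the
identities \eqref{eq:dag} hold by \eqref{eq:aligned}, while $\det C=0$ gives $\det(\rho(\phi)-\alpha)=0$ and
$\det \rho=\psi^2(1+\tr C)=\chi$.

It remains to see that every $A$-point of $\wt{R}^{\dag}$ satisfies \eqref{eq:C}.  Since $\det(1+C)=\theta$, we have
$\tr C(g)=\theta(g)-1$ whenever $\det C(g)=0$.  This applies to $g=\phi$.  Together with \eqref{eq:dag}, it shows that
the matrices $C(g)$ with $g \in I_F \cup \{\phi\}$ satisfy \eqref{eq:aligned}.  Their $A$-span $N$ is therefore aligned,
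and so closed under multiplication, again by \eqref{eq:aligned}.  It follows that $1+N$ is a subgroup of the finite group
$1+M_2(\mf{m}_A)$.  As $I_F$ and $\phi$ topologically generate $G_F$, the homomorphism $1+C$ takes values in $1+N$.  Hence
$C(G_F)$ is aligned.  In particular $\det C=0$, and so $\tr C=\theta-1$.
\end{proof}

Put $S=S_{d+2}(\Lambda)$, and let $\mf{q} \subset S$ be the ideal generated by the entries of $m_{d+2}$.

\begin{lemma}
\label{present}
Sending $m_i$ to $\ell_i(C)$ defines an isomorphism of $\Lambda$-algebras $S/\delta \mf{q} \to \wt{R}^{\dag}$.
\end{lemma}

\begin{proof}
Let $A$ and $\alpha$ be as in Lemma~\ref{linear}.  By Proposition~\ref{cocycle}, cocycles $C \in Z(M_2(\mf{m}_A))$
correspond to tuples of matrices $m_i=\ell_i(C) \in M_2(\mf{m}_A)$ with $\delta m_{d+2}=0$.  The cocycle $\tr C$ has
coordinates $\tr(m_i)$, so it equals $\theta-1$ if and only if $\tr(m_i)=t_i$ for all $i$.  The $m_i$ lie in the span of
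$C(G_F)$.  Conversely, applying the proposition to the span of the $m_i$ shows that $C$ takes its values there.  So
$C(G_F)$ is aligned if and only if the $m_i$ are.  By Lemma~\ref{linear}, the two rings pro-represent the same functor.
\end{proof}

\begin{lemma}
\label{points}
We have $\MaxSpec(\wt{R}^{\dag}[1/p])=\wt{X}$, and $\wt{X}_3$ is the subset where $m_{d+2}=0$.
\end{lemma}

\begin{proof}
The identities \eqref{eq:dag} are invariant under conjugation and hold when $C$ has the form \eqref{eq:ord}, so they
hold on $\wt{X}$.  Conversely, Lemma~\ref{linear}, applied to the artinian quotients of $\wt{R}^{\dag}$, shows that the
universal $C$ is a cocycle satisfying \eqref{eq:C}.  At a closed point of the generic fiber, the images of the $C(g)$
therefore lie in one line, and in a basis beginning with that line $C$ has the form \eqref{eq:ord}.  As $t_{d+2}=0$, in
this basis
\begin{displaymath}
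m_{d+2}=\ell_{d+2}(C)=\mat{0}{\ell_{d+2}(b)}{0}{0}.
\end{displaymath}
By Proposition~\ref{crys}, this vanishes if and only if $1+C$ is crystalline, or equivalently if and only if its
unramified twist $\rho$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Consider the following quotients of $\wt{R}^{\dag}=S/\delta \mf{q}$:
\begin{displaymath}
Q_1=S/(\alpha-1), \qquad Q_2=S/(\alpha+1), \qquad Q_3=S/\mf{q}.
\end{displaymath}
The ring $Q_2$ is zero for odd $p$.  Apart from this, the $Q_{\ast}$ are the three rings $S_r(B)$ displayed in
Theorem~\ref{thm2}; for $Q_3$ we use $t_{d+2}=0$.  In each case $B$ is $\mc{O}$ or $\Lambda$, so by Theorem~\ref{matrix}
they are $\mc{O}$-flat domains, and $Q_3$ is $\Lambda$-flat.

Suppose that $e \in S$ vanishes in all three quotients, and write $e=(\alpha-1)e'$.  Multiplication by $\alpha-1=-2$ is
injective on $Q_2$, so $e'=(\alpha+1)e''$ for some $e''$.  Multiplication by $\delta$ is injective on $Q_3$, so
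$e'' \in \mf{q}$ and $e \in \delta \mf{q}$.  Thus $\wt{R}^{\dag}$ embeds in $Q_1 \times Q_2 \times Q_3$, and is reduced
and $\mc{O}$-flat.  By Lemma~\ref{points}, it is $\wt{R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Each $Q_{\ast}$ is a reduced $\mc{O}$-flat quotient of $\wt{R}^{\univ}$, and Lemma~\ref{points} gives
$\MaxSpec(Q_{\ast}[1/p])=\wt{X}_{\ast}$.  So $\wt{R}_{\ast}=Q_{\ast}$, and Theorem~\ref{matrix} gives the remaining
assertions.
\end{proof}

\begin{remark}
The equations of $\wt{R}_3$ inside $\wt{R}$ were left undetermined in \cite[Rem.~4.7.5]{Snowden}.  By the above, they
are the entries of $\ell_{d+2}(\psi^{-1}\rho-1)$.  The results of that paper on the special fibers of the
$\wt{R}_{\ast}$ also follow: Theorem~\ref{matrix}, with $B=k$ or $B=k \lbb \alpha-1 \rbb$, shows that they too are normal
Cohen--Macaulay domains which are not Gorenstein.
\end{remark}

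\end{document}
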